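\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\grad}{\nabla}
\newcommand{\setm}{\setminus}
\newcommand{\Wp}{W^{1,p}}
\newcommand{\loc}{_{\rm loc}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Quasiminimizers are minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract}.
Minimizers of variational integrals with $p$-growth are quasiminimizers of the $p$-energy. We prove the converse: for every $\La>Q$, each $Q$-quasiminimizer minimizes $\int a(x,u)|\grad u|^p\,dx$ for some coefficient $1\le a\le\La$ which is measurable in $x$ and real-analytic in $u$. This holds also for vector-valued maps and on metric spaces, and it fails for $\La=Q$. It follows that scalar quasiminimizers in $\R^n$ can be approximated by $C^1$ quasiminimizers, and that the boundary regularity problems for minimizers and for quasiminimizers coincide. We also characterize the quasiminimizers which solve an elliptic equation.}

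\section{Introduction}

Let $\Om\subset\R^n$ be open, $1<p<\infty$, and consider the variational integral
\begin{equation}\label{eq-F}
\int_\Om F(x,u,\grad u)\,dx, \qquad |\xi|^p\le F(x,s,\xi)\le\La|\xi|^p,
\end{equation}
for maps $u:\Om\to\R^N$, $N\ge1$. Here $F$ is a Carath\'eodory function, i.e.\ it is measurable in $x$ and continuous in $(s,\xi)$. By a \emph{test function} we mean a map $\phi\in\Wp(\Om;\R^N)$ with compact support in $\Om$. A map $u\in\Wp\loc(\Om;\R^N)$ is a \emph{minimizer} of~\eqref{eq-F} if, for every test function $\phi$, the integral over $\{\phi\ne0\}$ does not decrease when $u$ is replaced by $u+\phi$.

Minimizers need not satisfy any differential equation. Giaquinta and Giusti \cite{GG1}, \cite{GG2} got around this by retaining only the inequality
\begin{equation}\label{eq-qmin}
\int_{\phi\ne0}|\grad u|^p\,dx\le Q\int_{\phi\ne0}|\grad(u+\phi)|^p\,dx
\quad\text{for all test functions }\phi,
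\end{equation}
which minimizers satisfy with $Q=\La$. A map with this property is a \emph{$Q$-quasiminimizer}. Solutions of elliptic equations and systems, as well as quasiregular mappings, are further examples. Scalar quasiminimizers are H\"older continuous~\cite{GG2} and satisfy Harnack's inequality (DiBenedetto--Trudinger~\cite{DT}). Their theory was carried over to metric spaces by Kinnunen--Shanmugalingam~\cite{KS}, and Kinnunen--Martio~\cite{KM} developed their potential theory.

Quasiminimizers can also do things that solutions cannot. For instance, $x^\alpha$ is a quasiminimizer in $(0,1)$ for every $\alpha>1-1/p$, with the best constant
\begin{equation}\label{eq-Qal}
Q(\alpha,p)=\frac{\alpha^p}{1+p(\alpha-1)},
\end{equation}
see Bj\"orn--Bj\"orn~\cite[Theorem~6.1]{BBpower}, and Martio--Sbordone~\cite{MS} for the one-dimensional theory in general. The difference is particularly visible at the boundary. For equations, regular boundary points are characterized by the Wiener criterion, with the exponent $1/(p-1)$, by the work of Maz'ya~\cite{Maz}, Gariepy--Ziemer~\cite{GZ} and Kilpel\"ainen--Mal\'y~\cite{KiMa}. For quasiminimizers, sufficient conditions were given by Ziemer~\cite{Zie}, DiBenedetto--Gianazza~\cite{DG} and J.~Bj\"orn~\cite{Bj02}, \cite{Bj}. The condition in~\cite{Bj} has the exponent $\bar\alpha/(p-1)+\eps$, where $\bar\alpha\ge1$ solves $Q(\bar\alpha,p)=Q$, and power functions are used there to show that the underlying estimates are sharp.

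One may ask whether these phenomena belong to the calculus of variations at all, or whether they arise because information is discarded in the passage from~\eqref{eq-F} to~\eqref{eq-qmin}. Our main result says that nothing is discarded, not even the value of the constant.

\begin{thm}\label{thm-main}
Let $u\in\Wp\loc(\Om;\R^N)$ and $Q\ge1$. Then the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $u$ is a $Q$-quasiminimizer.
\item[\rm(b)] For every $\La>Q$, $u$ is a minimizer of some integral~\eqref{eq-F}.
\item[\rm(c)] For every $\La>Q$, there is $a:\Om\times\R^N\to[1,\La]$, measurable in the first variable and real-analytic in the second, such that $u$ is a minimizer of
\begin{equation}\label{eq-a}
\int_\Om a(x,u)|\grad u|^p\,dx.
\end{equation}
\end{enumerate}
If moreover $u\in\Wp(\Om;\R^N)$, then $a$ in {\rm(c)} can be chosen so that $u$ is the only minimum point of~\eqref{eq-a} in $u+\Wp_0(\Om;\R^N)$.
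\end{thm}

To our knowledge, even the implication (a)~$\Rightarrow$~(b) with some unspecified $\La$ is new. It shows that the single family~\eqref{eq-a} produces all the standard examples, including quasiregular mappings and the discontinuous solutions of elliptic systems. We prove the equivalence of (a) and (c) on complete doubling metric spaces supporting a Poincar\'e inequality.

The whole difficulty lies in the continuity of $a$ with respect to $u$. Indeed, \eqref{eq-qmin} says precisely that $u$ minimizes~\eqref{eq-a} for the discontinuous coefficient which is $1$ on the graph of $u$ and $Q$ elsewhere. A continuous coefficient hardly penalizes small perturbations, although these lower the $p$-energy to first order unless $u$ is $p$-harmonic. In fact, (c) is false for $\La=Q$, and (b) is false if the continuity is required to be uniform in $x$, see Section~\ref{sect-sharp}.

Theorem~\ref{thm-main} makes it possible to regularize quasiminimizers with an arbitrarily small loss in the constant.

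\begin{thm}\label{thm-approx}
Let $\Om$ be bounded, $u\in\Wp(\Om)$ be a scalar $Q$-quasiminimizer and $\La>Q$. Then there are $a_j\in C^\infty(\R^n\times\R)$ with $1\le a_j\le\La$, and minimizers $u_j\in u+\Wp_0(\Om)$ of the corresponding integrals~\eqref{eq-a}, such that $u_j\to u$ in $\Wp(\Om)$ and locally uniformly. Each $u_j$ is a $\La$-quasiminimizer of class $C^1$, and of class $C^\infty$ if $p=2$, and is a weak solution of
\begin{equation}\label{eq-EL}
p\Div\bigl(a_j(x,u_j)|\grad u_j|^{p-2}\grad u_j\bigr)=\partial_sa_j(x,u_j)|\grad u_j|^p.
\end{equation}
\end{thm}

For integrands that do not depend on $u$ there is a parallel and much simpler result. It shows that solutions of equations differ from quasiminimizers only in the set over which the energies are compared.

\begin{thm}\label{thm-eq}
Let $u\in\Wp\loc(\Om)$ be scalar and $Q\ge1$. Then $u$ is a minimizer of some integral~\eqref{eq-F} with $F=F(x,\xi)$ and $\La=Q$ if and only if
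\begin{equation}\label{eq-gradloc}
\int_{\grad\phi\ne0}|\grad u|^p\,dx\le Q\int_{\grad\phi\ne0}|\grad(u+\phi)|^p\,dx
\quad\text{for all test functions }\phi.
\end{equation}
Moreover, \eqref{eq-gradloc} holds for some $Q$ if and only if $u$ is a weak solution of some equation $\Div\A(x,\grad u)=0$, with a Carath\'eodory function $\A$ satisfying $\A(x,\xi)\cdot\xi\ge|\xi|^p$ and $|\A(x,\xi)|\le C|\xi|^{p-1}$.
\end{thm}

DiBenedetto and Gianazza~\cite{DG} stress the question of whether boundary regularity rests on minimizing a functional rather than on solving an equation. By Theorem~\ref{thm-main}, the regularity problem for minimizers is the same as that for quasiminimizers. We illustrate this in Section~\ref{sect-bdry} by a minimizer of~\eqref{eq-a}, with $p=2$ and $a$ as close to $1$ as we please, which does not attain its continuous boundary values at a point where the Wiener integral diverges. We do not address the exact form of the Wiener type criterion.

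The proof of Theorem~\ref{thm-main} rests on splitting a test function of small amplitude into two parts. One part vanishes on a large compact set and is handled by~\eqref{eq-qmin}. On the other part, the first variation of the $p$-energy is negligible. The splitting is related to the Lipschitz truncation of Acerbi--Fusco~\cite{AF} and to the decomposition lemma of Fonseca--M\"uller--Pedregal~\cite{FMP}. Here, however, all errors must be controlled by the energy on $\{\phi\ne0\}$ alone, however small or irregular this set is. Different amplitudes are then glued together by De Giorgi's slicing argument.

Section~\ref{sect-prelim} fixes the setting. The splitting is carried out in Section~\ref{sect-small}, and Theorem~\ref{thm-main} is proved in Section~\ref{sect-constr}. Section~\ref{sect-eq} contains the proofs of Theorems~\ref{thm-approx} and~\ref{thm-eq}. The last two sections deal with boundary regularity and sharpness.

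\section{Preliminaries and auxiliary results}\label{sect-prelim}

In Sections \ref{sect-prelim}--\ref{sect-constr}, $X$ is a complete metric space with more than one point, equipped with a doubling measure $\mu$ and supporting a $p$-Poincar\'e inequality, and $\Om\subset X$ is open. We write $\Wp(X)$ for the Newtonian Sobolev space and omit $d\mu$ from the integrals. The reader may take $X=\R^n$ with the Lebesgue measure and the usual gradient, in which case the following three facts are classical. For the general case, see \cite{BBbook} and~\cite{HKST}.

First, closed balls in $X$ are compact, $\mu$ has no atoms, and the Lebesgue differentiation theorem and the Hardy--Littlewood maximal theorem hold.

Second, by Cheeger~\cite{Ch}, each $f\in\Wp(X)$ has a differential $\grad f$, which is a section of a measurable bundle of normed spaces of bounded dimension. It depends linearly on $f$, obeys the product and chain rules, and vanishes a.e.\ on $\{f=0\}$. Its norm $|\grad f|$ is the minimal $p$-weak upper gradient of $f$. For $\R^N$-valued maps we put $|\grad f|^2=\sum_i|\grad f_i|^2$. Sections of the dual bundle will be called \emph{fields}. They are measured in the dual norm, and the pairing is denoted by a dot.

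Third, by Keith--Zhong~\cite{KZ} and Haj\l asz--Koskela~\cite{HK}, there are $1\le q<p$ and $\la\ge1$ such that for all balls $B=B(x,r)$,
\begin{equation}\label{eq-PI}
\biggl(\fint_B|f-f_B|^p\biggr)^{1/p}\le Cr\biggl(\fint_{\la B}|\grad f|^q\biggr)^{1/q},
\qquad f_B=\fint_Bf.
\end{equation}
If $A\subset B$ and $\mu(A)\ge\theta\mu(B)$, then writing $f_B=f-(f-f_B)$ on $A$ gives
\begin{equation}\label{eq-PI2}
\biggl(\fint_B|f|^p\biggr)^{1/p}\le\biggl(\fint_A|f|^p\biggr)^{1/p}
+C_\theta r\biggl(\fint_{\la B}|\grad f|^q\biggr)^{1/q}.
\end{equation}

Let $p'=p/(p-1)$. A field $\tau\in L^{p'}$ \emph{has a divergence} if there is $\Div\tau\in L^{p'}(X;\R^N)$ such that $\int\tau\cdot\grad\psi=-\int\psi\cdot\Div\tau$ for all $\psi\in\Wp(X;\R^N)$.

\begin{lem}\label{lem-div}
The fields having a divergence are dense in $L^{p'}$.
\end{lem}

\begin{proof}
Since $\Wp(X)$ is complete and dense in $L^p(X)$, the operator $\grad$ is closed and densely defined. It acts between reflexive spaces, so its adjoint is densely defined.
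\end{proof}

Test functions, minimizers of~\eqref{eq-a} and quasiminimizers are defined as in the introduction, and test functions are extended by zero to $X$. Allowing all $\phi\in\Wp_0(\Om)$ in~\eqref{eq-qmin}, as in~\cite{Bj}, leads to the same scalar quasiminimizers, see A.~Bj\"orn~\cite{AB}.

Until the end of Section~\ref{sect-constr}, $u$ is a fixed $Q$-quasiminimizer in $\Om$. We choose a measurable field $\sigma$ with
\[
|\sigma|=p|\grad u|^{p-1}\quad\text{and}\quad\sigma\cdot\grad u=p|\grad u|^p.
\]
In $\R^n$, this is $\sigma=p|\grad u|^{p-2}\grad u$. Given a test function $\phi$, we always write
\[
v=u+\phi,\qquad G=\{\phi\ne0\},\qquad e=e(\phi)=(|\grad u|^p+|\grad v|^p)\chi_G.
\]
Note that $|\grad\phi|^p\le2^pe$ a.e., and that
\begin{equation}\label{eq-convex}
|\grad v|^p-|\grad u|^p-\sigma\cdot\grad\phi
\ge|\grad v|^p-p|\grad u|^{p-1}|\grad v|+(p-1)|\grad u|^p\ge0.
\end{equation}
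A compact set $E\subset\Om$ is called \emph{good} if $1/L\le|\grad u|\le L$ on $E$ for some $L\ge1$.

\section{Perturbations of small amplitude}\label{sect-small}

The following lemma is the main step. For small perturbations, it separates a large set on which $u$ behaves like a $p$-harmonic function from a remainder on which $u$ is still $Q$-quasiminimizing.

\begin{lem}\label{lem-split}
Let $E$ be a good set and $\eta>0$. Then there are $t>0$ and a compact set $E'\subset E$ with $\mu(E\setm E')<\eta$ having the following property. For every test function $\phi$ with $|\phi|\le t$, there is a compact set $K$ such that $E'\subset K\subset E$ and
\begin{align}
\int_{G\setm K}|\grad u|^p&\le Q\int_{G\setm K}|\grad v|^p+\eta\int e,\label{eq-A}\\
\biggl|\int_K\sigma\cdot\grad\phi\biggr|&\le\eta\int e.\label{eq-B}
\end{align}
\end{lem}

\begin{proof}
In this proof, $C$ depends only on $X$, $N$, $p$, $Q$ and the constant $L$ of $E$. In particular,
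\begin{equation}\label{eq-GE}
\mu(G\cap E)\le C\int e.
\end{equation}
Let $0<\eps<1$ and the integer $m\ge1$ be parameters, to be fixed at the end.

\emph{Step 1. The sets.} By Lemma~\ref{lem-div}, there are a field $\tau$ having a divergence, a compact set $H_0\subset E$ with $\mu(E\setm H_0)<\eta/2$, and $L'\ge1$ such that
\[
|\tau-\sigma|\le\eps\quad\text{and}\quad|\Div\tau|\le L'\quad\text{on }H_0.
\]
Let $\theta>0$ be a small constant depending only on $X$. Applying the Lebesgue differentiation theorem and the inner regularity of $\mu$ repeatedly, we find compact sets $H_0\supset H_1\supset\dots\supset H_m=:E'$ with $\mu(E\setm E')<\eta$, and $\rho>0$, such that
\begin{equation}\label{eq-dens}
\mu(B\setm H_{i-1})\le\theta\mu(B),\qquad
\fint_B(|\grad u|^p+|\tau|^{p'})\le C,\qquad
\fint_B|\Div\tau|\le2L'
\end{equation}
whenever $B=B(x,r)$, $x\in H_i$, $1\le i\le m$ and $r\le\rho$. We take $\rho$ so small that the closed $\rho$-neighbourhood of $E$ lies in $\Om$. If $E'$ is empty, then $K=\emptyset$ will do, so assume that it is not. Let $t\le\rho$ and $|\phi|\le t$.

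\emph{Step 2. The splitting.} Fix $1\le i\le m$. Take a Whitney covering of $X\setm H_i$ by balls $B_k=B(x_k,r_k)$, where $r_k=\dist(x_k,H_i)/(100\la)$, such that the balls $10\la B_k$ have bounded overlap. Let $\zeta_k$ be a Lipschitz partition of unity on $X\setm H_i$, with $\zeta_k=0$ outside $2B_k$ and $|\grad\zeta_k|\le C/r_k$. If $2B_k$ and $2B_l$ intersect, then $r_l\le2r_k$, and hence $2B_l\subset10B_k$ and $2\la B_l\subset10\la B_k$.

Call $k$ \emph{small} if $r_k\le\rho/(200\la)$. In that case, $2B_k$ is contained in a ball of radius $120\la r_k\le\rho$ centred in $H_i$. By~\eqref{eq-dens} and doubling, if $\theta$ is small enough, we then have
\begin{equation}\label{eq-dens2}
\frac{\mu(2B_k\setm H_{i-1})}{\mu(2B_k)}\le\frac14,\qquad
\fint_{2B_k}(|\grad u|^p+|\tau|^{p'})\le C,\qquad
\fint_{2B_k}|\Div\tau|\le CL'.
\end{equation}
Call $k$ \emph{active} if it is small and $\mu(G\cap2B_k)\ge\frac12\mu(2B_k)$. Let $c_k=\phi_{2B_k}$ for active $k$ and $c_k=0$ otherwise. For every small $k$,
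\begin{equation}\label{eq-ck}
\biggl(\fint_{2B_k}|\phi-c_k|^p\biggr)^{1/p}\le Cr_k\biggl(\fint_{2\la B_k}|\grad\phi|^q\biggr)^{1/q}.
\end{equation}
This is~\eqref{eq-PI} if $k$ is active, and~\eqref{eq-PI2} with $A=2B_k\setm G$ if it is not. Put
\[
\omega=\sum_k\zeta_k(\phi-c_k),\qquad\psi=\phi-\omega,\qquad S=\bigcup_{k\text{ active}}2B_k.
\]
Only finitely many nonzero terms have an index which is not small. So, by~\eqref{eq-ck} and the bounded overlap, the series converges in $\Wp(X;\R^N)$. The map $\omega$ vanishes on $H_i$ and outside $G\cup S$, and is therefore a test function. We have $\psi=\phi$ on $H_i$ and $\psi=\sum_kc_k\zeta_k$ outside $H_i$. Thus $|\psi|\le t$, and $\psi=0$ outside $(G\cap H_i)\cup S$. Note also that $S\cap H_i=\emptyset$.

\emph{Step 3. The cost of the splitting.} Let $k$ be active and
\[
I_k=\biggl(\fint_{10\la B_k}|\grad\phi|^q\biggr)^{1/q}.
\]
Suppose that $2B_l$ meets $2B_k$. If $l$ is small, then \eqref{eq-ck} and~\eqref{eq-PI} give $|c_l-\phi_{10B_k}|\le Cr_kI_k$, and thus $|c_l-c_k|\le Cr_kI_k$. If $l$ is not small, then $|c_l-c_k|\le t\le\rho\le Cr_k$. As $\grad\psi=\sum_l(c_l-c_k)\grad\zeta_l$ on $2B_k$, it follows that
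\[
|\grad\psi|\le C(1+I_k)\quad\text{a.e.\ in }2B_k.
\]
Moreover, $I_k\le h$ on $2B_k$, where $h^q$ is the noncentred maximal function of $|\grad\phi|^q$. By~\eqref{eq-dens2}, at least a quarter of the measure of $2B_k$ lies in $G\cap(H_{i-1}\setm H_i)$. Using~\eqref{eq-dens2} again, together with the bounded overlap, we get
\begin{align*}
T_i&:=\int_S(|\grad u|^p+|\tau|^{p'}+|\grad\psi|^p)\\
&\le C\sum_{k\text{ active}}\mu(2B_k)(1+I_k^p)
\le C\int_{G\cap(H_{i-1}\setm H_i)}(1+h^p).
\end{align*}
In the same way, using~\eqref{eq-GE},
\begin{equation}\label{eq-divS}
\int_S|\Div\tau|\le CL'\mu(G\cap E)\le CL'\int e.
\end{equation}
The sets $H_{i-1}\setm H_i$ are pairwise disjoint and $h$ does not depend on $i$. Since $q<p$, the maximal theorem and~\eqref{eq-GE} yield $\sum_{i=1}^mT_i\le C\int e$. We choose $i$ so that
\[
T_i\le\frac Cm\int e,
\]
and let $K=H_i$.

\emph{Step 4. The estimates.} We have $\{\omega\ne0\}\setm S=G\setm(K\cup S)$, and $\grad\psi=0$ a.e.\ on this set. Testing~\eqref{eq-qmin} with $\omega$ therefore gives
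\begin{align*}
\int_{G\setm K}|\grad u|^p
&\le Q\int_{G\setm(K\cup S)}|\grad v|^p+Q\int_S|\grad v-\grad\psi|^p+\int_S|\grad u|^p\\
&\le Q(1+\eps)\int_{G\setm K}|\grad v|^p+C_\eps T_i,
\end{align*}
where we used that $\grad v=\grad u$ a.e.\ in $S\setm G$, and where $C_\eps$ depends only on $\eps$, $p$ and $Q$. Next, integrating $\tau\cdot\grad\psi$ by parts, we obtain
\[
\int_K\sigma\cdot\grad\phi=\int_K(\sigma-\tau)\cdot\grad\phi-\int\psi\cdot\Div\tau-\int_S\tau\cdot\grad\psi.
\]
In absolute value, the first term on the right is at most $\eps\int_{G\cap E}(1+|\grad\phi|^p)\le C\eps\int e$. The second is at most $CtL'\int e$, by~\eqref{eq-GE} and~\eqref{eq-divS}, and the third is at most $T_i$. Hence \eqref{eq-A} and~\eqref{eq-B} follow if we choose first $\eps$ small, then $m$ large, and finally $t$ small. None of these choices depends on $\phi$.
\end{proof}

\section{Construction of the integrand}\label{sect-constr}

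Theorem~\ref{thm-main} will be deduced from the following self-improvement of~\eqref{eq-qmin}. It says that a constant larger than $1$ is needed only where the perturbation exceeds a fixed threshold.

\begin{thm}\label{thm-delta}
For every $\La>Q$, there is a measurable function $\de:\Om\to[0,\infty)$, positive a.e.\ on $\{\grad u\ne0\}$, such that for all test functions $\phi$,
\begin{equation}\label{eq-delta}
\int_{\phi\ne0}|\grad u|^p\le\int_{0<|\phi|\le\de}|\grad(u+\phi)|^p+\La\int_{|\phi|>\de}|\grad(u+\phi)|^p.
\end{equation}
\end{thm}

The errors in Lemma~\ref{lem-split} will be paid for on small, finely distributed sets, which are provided by the next lemma. It is essential that $M$ does not depend on $r$ and $\kappa$.

\begin{lem}\label{lem-porous}
Let $E$ be a good set and $\vartheta>0$. Then there is $M\ge1$ such that for all $r,\kappa>0$ one can find a measurable set $P\subset E$ with $\mu(P)\le\vartheta$ and
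\[
\int_{(E\setm P)\cap\{|\phi|>r\}}|\grad u|^p\le M\int_{P\cap\{|\phi|>r/2\}}|\grad u|^p+\kappa\int_{|\phi|>r/2}e
\]
for all test functions $\phi$.
\end{lem}

\begin{proof}
We may assume that $\mu(E)>0$. Let $\theta=\min\{1,\vartheta/(2\mu(E))\}$. For $\rho>0$, let $E_\rho$ consist of those $x\in E$ for which $E$ occupies at least half of the measure of $B(x,\rho/2)$. Then $\mu(E\setm E_\rho)\le\vartheta/2$ for all small $\rho$. Take a maximal $\rho$-separated set $\{x_i\}$ in $E_\rho$. The balls $B_i=B(x_i,\rho)$ cover $E_\rho$, the balls $\frac12B_i$ are pairwise disjoint, and the balls $\la B_i$ have bounded overlap. Choose $P_i\subset E\cap\frac12B_i$ with $\mu(P_i)=\theta\mu(E\cap\frac12B_i)$, and let $P=(E\setm E_\rho)\cup\bigcup_iP_i$. Then $\mu(P)\le\vartheta$, and $\mu(P_i)\ge\theta\mu(B_i)/C$ by doubling.

Apply~\eqref{eq-PI2} to $f=\min\{1,(2|\phi|/r-1)_+\}$, with $B=B_i$ and $A=P_i$. H\"older's inequality and summation over $i$ give
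\[
\mu((E\setm P)\cap\{|\phi|>r\})\le C_\theta\,\mu(P\cap\{|\phi|>r/2\})+C_\theta\Bigl(\frac\rho r\Bigr)^p\int_{|\phi|>r/2}|\grad\phi|^p.
\]
Since $1/L\le|\grad u|\le L$ on $E$, it remains to take $\rho$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-delta}]
In this proof, $C$ and $c_0$ are positive constants depending only on $p$, $Q$ and $\La$. Define $\gamma>0$ by $\La=(1+\gamma)Q+\gamma$. For a measurable set $K$ and a test function $\phi$, let
\[
\ell_K(\phi)=\begin{cases}\sigma\cdot\grad\phi&\text{on }K,\\
(1+\gamma)(Q|\grad v|^p-|\grad u|^p)\chi_G&\text{outside }K.\end{cases}
\]
Then $|\ell_K(\phi)|\le Ce(\phi)$. By~\eqref{eq-qmin}, $\int\ell_\emptyset(\phi)\ge0$ for all $\phi$, while \eqref{eq-A} and~\eqref{eq-B} imply that
\begin{equation}\label{eq-ell}
\int\ell_K(\phi)\ge-C\eta\int e(\phi).
\end{equation}

\emph{Step 1. The definition of $\de$.} Let $E_1\subset E_2\subset\dots$ be good sets whose union contains almost all of $\{\grad u\ne0\}$. Let $M_j$ be given by Lemma~\ref{lem-porous} for $E_j$ and $\vartheta=2^{-j}$. Choose a decreasing sequence with
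\[
0<\eta_j\le\frac{c\,2^{-j}}{M_j},
\]
where $0<c<1$ will be fixed at the end and depends only on $p$, $Q$ and $\La$. Let $E_j'$ and $t_j$ be given by Lemma~\ref{lem-split} for $E_j$ and $\eta_j$. Choose numbers $0<s_j\le t_j$ such that $s_{j+1}=2^{-n_j}s_j$ for some integers $n_j\ge1/\eta_j$. Finally, let $P_j\subset E_j$ be given by Lemma~\ref{lem-porous} for $r=s_{j+2}$ and $\kappa=\eta_{j+1}/(2+2^{p+1})$. With $E_0'=P_0=\emptyset$, put
\[
\de(x)=\inf\{\tfrac12s_{j+2}:j\ge0\text{ and }x\notin E_j'\setm P_j\}.
\]
Since $\sum_j\mu((E_j\setm E_j')\cup P_j)<\infty$, the Borel--Cantelli lemma shows that a.e.\ $x$ with $\grad u(x)\ne0$ belongs to $E_j'\setm P_j$ for all large $j$. For such $x$ we have $\de(x)>0$.

\emph{Step 2. Slicing the test function.} Fix a test function $\phi$, and let
\[
\E_j=\int_{|\phi|>s_j}e\quad\text{and}\quad R=\sum_{j=1}^\infty\eta_j\E_{j+2}<\infty.
\]
The sequence $\E_j$ is nondecreasing. The interval $(s_{j+1},s_j]$ is the union of $n_j$ disjoint intervals of the form $(b/2,b]$. For one of them, $(b_j/2,b_j]$ say,
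\begin{equation}\label{eq-Aj}
\int_{A_j}e\le\eta_j\E_{j+1},\quad\text{where }A_j=\{b_j/2<|\phi|\le b_j\}.
\end{equation}
Let $A_0=\emptyset$, $Y_0=\{|\phi|>b_1\}$ and $Y_j=\{b_{j+1}<|\phi|\le b_j/2\}$ for $j\ge1$. The sets $A_j$ and $Y_j$ form a partition of $G$.

For $j\ge1$, let $\theta_j$ be the continuous function which is $1$ on $[b_{j+1},b_j/2]$, vanishes outside $(b_{j+1}/2,b_j)$, and is affine on the two remaining intervals. Let $\theta_0$ be $0$ on $[0,b_1/2]$, $1$ on $[b_1,\infty)$ and affine in between. Then $\phi_j=\theta_j(|\phi|)\phi$ is a test function with $|\grad\phi_j|\le3|\grad\phi|$, so that $e(\phi_j)\le Ce$. It equals $\phi$ on $Y_j$ and vanishes outside
\[
A_j\cup Y_j\cup A_{j+1}\subset\{|\phi|>s_{j+2}\}.
\]
For $j\ge1$, we have $|\phi_j|\le t_j$, and Lemma~\ref{lem-split} provides a set $K_j\supset E_j'$ for $\phi_j$. Let $K_0=\emptyset$. By~\eqref{eq-ell} and~\eqref{eq-Aj},
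\[
\int_{Y_j}\ell_{K_j}(\phi)\ge\int\ell_{K_j}(\phi_j)-C\int_{A_j\cup A_{j+1}}e\ge-C\eta_j\E_{j+2},\quad j\ge1,
\]
and similarly $\int_{Y_0}\ell_{K_0}(\phi)\ge-C\eta_1\E_2$. Consequently,
\begin{equation}\label{eq-sum}
\sum_{j=0}^\infty\int_{Y_j}\ell_{K_j}(\phi)\ge-CR\quad\text{and}\quad\sum_{j=1}^\infty\int_{A_j}e\le R.
\end{equation}

\emph{Step 3. A pointwise inequality.} Let $a_0=\La$ on $\{|\phi|>\de\}$ and $a_0=1$ elsewhere, and put
\[
W=\{x\in G:|\phi(x)|>\de(x)\text{ or }|\grad v(x)|>2|\grad u(x)|\}.
\]
We claim that
\begin{equation}\label{eq-pointwise}
a_0|\grad v|^p-|\grad u|^p\ge\ell_{K_j}(\phi)+c_0e\chi_W\quad\text{a.e.\ in }Y_j.
\end{equation}
A point in $Y_j\setm K_j$ does not belong to $E_j'$, so $\de<s_{j+2}<|\phi|$ there. Thus $a_0=\La$, and the left-hand side equals $\ell_{K_j}(\phi)+\gamma e$. On $Y_j\cap K_j$, we use~\eqref{eq-convex} and write $z=|\grad v|/|\grad u|$. The function $z^p-pz+p-1$ is nonnegative and vanishes only at $z=1$. It is therefore at least $c_0(1+z^p)$ for $z\ge2$. After adding $(\La-1)z^p$, it is at least $c_0(1+z^p)$ for all $z\ge0$. This proves~\eqref{eq-pointwise}.

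On the sets $A_j$, the left-hand side of~\eqref{eq-pointwise} is at least $-e$. Hence, by~\eqref{eq-sum},
\begin{equation}\label{eq-almost}
\int_G(a_0|\grad v|^p-|\grad u|^p)\ge c_0\int_We-CR.
\end{equation}

\emph{Step 4. Absorbing the error.} Let $j\ge1$. By the definition of $\de$,
\[
\{|\phi|>s_{j+2}\}\setm W\subset E_j\setm P_j\quad\text{and}\quad P_j\cap\{|\phi|>\tfrac12s_{j+2}\}\subset W.
\]
Moreover, $e\le(1+2^p)|\grad u|^p$ outside $W$, and $s_{j+3}\le\frac12s_{j+2}$. The choice of $P_j$ thus gives
\[
\E_{j+2}\le\int_We+(1+2^p)M_j\int_We+\tfrac12\eta_{j+1}\E_{j+3}.
\]
Multiplying by $\eta_j\le c\,2^{-j}/M_j\le1$ and summing over $j$, we arrive at
\[
R\le Cc\int_We+\tfrac12R.
\]
As $R$ is finite, $R\le2Cc\int_We$. If $c$ is small enough, the right-hand side of~\eqref{eq-almost} is therefore nonnegative, which is~\eqref{eq-delta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
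Clearly (c) implies (b). If (b) holds, then~\eqref{eq-qmin} holds with every constant $\La>Q$, and hence with $Q$.

Assume (a), and let $Q<\La_0<\La_1<\La$. Let $\de$ be given by Theorem~\ref{thm-delta} for $\La_0$, and choose $\beta>0$ so that $(\La_1-1)(1-\exp(-\beta))\ge\La_0-1$. Put
\[
b(x,s)=1-\exp\biggl(-\frac{\beta|s-u(x)|^2}{\de(x)^2}\biggr)\quad\text{if }\de(x)>0,
\]
and $b(x,s)=1$ if $\de(x)=0$. Let
\[
a_1=1+(\La_1-1)b\quad\text{and}\quad a=1+(\La-1)b.
\]
Both coefficients are measurable in $x$ and real-analytic in $s$, and $1\le a_1\le a\le\La$. They equal $1$ at $(x,u(x))$ for a.e.\ $x$ with $\grad u(x)\ne0$, and they are at least $\La_0$ when $|s-u(x)|>\de(x)$. By Theorem~\ref{thm-delta},
\begin{equation}\label{eq-min}
\int_Ga(x,u)|\grad u|^p=\int_Ga_1(x,u)|\grad u|^p=\int_G|\grad u|^p\le\int_Ga_1(x,v)|\grad v|^p.
\end{equation}
Since $a_1\le a$, this proves (c). Note that we have so far worked in the general space $X$.

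Now let $X=\R^n$ and $u\in\Wp(\Om;\R^N)$. The functional $w\mapsto\int_\Om a_1(x,w)|\grad w|^p\,dx$ is continuous on $\Wp(\Om;\R^N)$, so~\eqref{eq-min} extends to all $\phi\in\Wp_0(\Om;\R^N)$. Thus $u$ is a minimum point of~\eqref{eq-a} in $u+\Wp_0(\Om;\R^N)$. Suppose that $v=u+\phi$ is another one. As $a(x,v)>a_1(x,v)$ on $G$, we must have $\grad v=0$ a.e.\ in $G$. Then~\eqref{eq-min} gives $\grad u=0$ a.e.\ in $G$. Hence $\grad\phi=0$ a.e., and $\phi=0$.
\end{proof}

\begin{remark}
We have $a(x,u(x))=1$ and $\partial_sa(x,u(x))=0$ a.e.\ on $\{\grad u\ne0\}$. In $\R^n$, the formal Euler--Lagrange equation of~\eqref{eq-a}, evaluated along $u$, is therefore the $p$-Laplace equation, which $u$ in general does not satisfy. The reason is that $\sup_s|\partial_sa(x,s)|$ is a multiple of $1/\de(x)$, and this function need not be locally integrable.
\end{remark}

\section{Quasiminimizers and elliptic equations}\label{sect-eq}

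From now on, $X=\R^n$ and $N=1$.

\begin{proof}[Proof of Theorem~\ref{thm-approx}]
Let $a$ be as in the last part of Theorem~\ref{thm-main}, extended by $1$ for $x\notin\Om$. Let $a_j$ be its mollifications in $(x,s)$. Then $1\le a_j\le\La$, and each $a_j$ has bounded derivatives. For every $k$, almost every point is a Lebesgue point of the map $x\mapsto a(x,\cdot)\in C([-k,k])$. Hence $a_j(x,\cdot)\to a(x,\cdot)$ locally uniformly for a.e.\ $x$.

Denote the integrals~\eqref{eq-a} with the coefficients $a$ and $a_j$ by $I$ and $I_j$. The direct method gives a minimum point $u_j$ of $I_j$ in $u+\Wp_0(\Om)$, and the sequence $u_j$ is bounded in $\Wp(\Om)$. After passing to a subsequence, $u_j\to w\in u+\Wp_0(\Om)$ weakly in $\Wp(\Om)$, strongly in $L^p(\Om)$ and a.e. Then $a_j(x,u_j)\to a(x,w)$ boundedly a.e., so
\[
a_j(x,u_j)^{1/p}\grad u_j\to a(x,w)^{1/p}\grad w\quad\text{weakly in }L^p(\Om).
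\]
It follows that
\[
I(w)\le\liminf_{j\to\infty}I_j(u_j)\le\limsup_{j\to\infty}I_j(u_j)\le\lim_{j\to\infty}I_j(u)=I(u).
\]
By uniqueness, $w=u$, and equality holds throughout. The weak convergence above is thus strong, by the uniform convexity of $L^p$, and so $u_j\to u$ in $\Wp(\Om)$.

The $u_j$ are $\La$-quasiminimizers. By~\cite{GG2}, they are locally bounded and locally H\"older continuous, uniformly in $j$, so the convergence is locally uniform. Since $\partial_sa_j$ is bounded, $u_j$ satisfies~\eqref{eq-EL} with bounded test functions. Locally bounded weak solutions of such equations have locally H\"older continuous gradients, by DiBenedetto~\cite{DiB} and Tolksdorf~\cite{Tol}. For $p=2$, Schauder theory then gives $u_j\in C^\infty(\Om)$.
\end{proof}

The next proof uses lamination and duality, as in the classical theory of relaxation in Ekeland--Temam~\cite{ET}.

\begin{proof}[Proof of Theorem~\ref{thm-eq}]
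Let $D=\{\grad\phi\ne0\}$. If $u$ minimizes an integral with $F=F(x,\xi)$ and $\La=Q$, then the integrands for $u$ and $v$ agree outside $D$, and~\eqref{eq-gradloc} follows. If $u$ solves $\Div\A(x,\grad u)=0$, then
\[
\int_D|\grad u|^p\,dx\le\int_D\A(x,\grad u)\cdot\grad u\,dx=\int_D\A(x,\grad u)\cdot\grad v\,dx,
\]
and H\"older's inequality gives~\eqref{eq-gradloc} with $Q=C^p$.

Conversely, assume~\eqref{eq-gradloc}. For $\zeta\in\R^n$, let
\[
h(x,\zeta)=Q|\grad u(x)+\zeta|^p-|\grad u(x)|^p
\quad\text{and}\quad
f(x,\zeta)=\inf_{\theta>0}\theta\,h(x,\zeta/\theta).
\]
Write $w=|\grad u|^{p-1}$. We have $h(x,\zeta)\ge-pw|\zeta|$. Taking $\theta=|\zeta|/|\grad u|$, or letting $\theta\to\infty$ if $\grad u=0$, we get $|f(x,\zeta)|\le Cw|\zeta|$. Since $h$ is convex in $\zeta$, $f$ is sublinear in $\zeta$. We claim that
\begin{equation}\label{eq-relax}
\int_\Om f(x,\grad\phi)\,dx\ge0\quad\text{for all }\phi\in C_0^\infty(\Om).
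\end{equation}

By approximation, we may instead take $\phi$ piecewise affine with compact support. Let $0<\theta\le1$ be constant on each simplex $T$ of a triangulation on whose simplices $\phi$ is affine. On $T$, let $g_k$ be the Lipschitz function on $\R$ which fixes the points of $\frac1k\mathbf Z$, has slope $1/\theta$ on the first $\theta$-th part of each interval between them, and is constant on the rest. Put
\[
\phi_k=\phi+\min\{1,k\dist(x,\partial T)\}(g_k(\phi)-\phi)\quad\text{on }T,\text{ if }\grad\phi\ne0\text{ there},
\]
and $\phi_k=\phi$ elsewhere. These test functions are uniformly Lipschitz. Outside a set of measure tending to zero, $\grad\phi_k$ is either $0$ or $\grad\phi/\theta$, and on $D$ the characteristic functions of the second alternative converge weakly$^*$ to $\theta$. Applying~\eqref{eq-gradloc} to $\phi_k$ and letting $k\to\infty$ gives
\[
\int_D\theta\,h(x,\grad\phi/\theta)\,dx\ge0.
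\]
The restriction $\theta\le1$ is removed by scaling $\phi$ and $\theta$ simultaneously. By dominated convergence, the inequality extends to all measurable $\theta$ taking finitely many positive values. Taking the infimum over these proves~\eqref{eq-relax}.

The functional $Z\mapsto\int f(x,Z)\,dx$ is sublinear and continuous on $L^1(w\,dx;\R^n)$, and it is nonnegative on the gradients of $C_0^\infty$ functions. By the Hahn--Banach theorem, it dominates a linear functional which vanishes on these gradients. Thus there is a vector field $\tau$ with $\Div\tau=0$, $|\tau|\le Cw$ and
\[
\tau(x)\cdot\zeta\le f(x,\zeta)\le h(x,\zeta)\quad\text{for a.e.\ }x\text{ and all }\zeta.
\]
The integrand
\[
F(x,\xi)=\max\{|\xi|^p,\ |\grad u(x)|^p+\tau(x)\cdot(\xi-\grad u(x))\}
\]
then satisfies $|\xi|^p\le F\le Q|\xi|^p$ and $F(x,\grad v)\ge F(x,\grad u)+\tau\cdot\grad\phi$, so $u$ is a minimizer.

Finally, $\zeta=-\grad u$ gives $\tau\cdot\grad u\ge|\grad u|^p$. Where $\grad u\ne0$, we can therefore write $\tau=|\grad u|^{p-2}(b\grad u+z)$, with $1\le b\le C$, $z\perp\grad u$ and $|z|\le C|\grad u|$. Put
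\[
\A(x,\xi)=|\xi|^{p-2}\biggl(b\,\xi+\frac{(\grad u\cdot\xi)z-(z\cdot\xi)\grad u}{|\grad u|^2}\biggr)
\]
at such points, and $\A(x,\xi)=|\xi|^{p-2}\xi$ elsewhere. Then $\A$ has the required bounds and $\A(x,\grad u)=\tau$.
\end{proof}

\section{Boundary regularity of minimizers}\label{sect-bdry}

Let $\Om$ be bounded. We call $x_0\in\partial\Om$ \emph{regular} for a class of functions if
\[
\lim_{\Om\ni x\to x_0}u(x)=f(x_0)
\]
whenever $f\in C(\overline\Om)\cap\Wp(\Om)$ and $u\in f+\Wp_0(\Om)$ belongs to the class. The following is immediate from Theorem~\ref{thm-main}.

\begin{cor}\label{cor-bdry}
Let $Q_0>1$. A boundary point is regular for the minimizers of all integrals~\eqref{eq-F} with $\La<Q_0$ if and only if it is regular for $Q$-quasiminimizers for every $Q<Q_0$.
\end{cor}

Likewise, the power-type potentials in~\cite[Section~5]{Bj} are minimizers, with $\La$ arbitrarily close to $Q$. The exponent in the capacitary estimates of~\cite{Bj} therefore cannot be improved by restricting attention to minimizers.

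If $F$ does not depend on $u$, then Theorem~\ref{thm-eq} and~\cite{GZ} show that the divergence of the classical Wiener integral guarantees regularity. The next example shows that this is false in general. It uses the observation of Martio~\cite{Mar} that solutions of equations with a small first order term are quasiminimizers.

\begin{example}\label{ex-wiener}
Let $n\ge3$, $p=2$ and $\La>1$. We construct $\Om$, with a divergent Wiener integral at $0\in\partial\Om$, such that $0$ is not regular for the minimizers of some integral~\eqref{eq-a} with $1\le a\le\La$.

Let $1<\beta\le2$, and let $0<\kappa\le\frac14$ be small and depend only on $n$. For $j\ge1$, put $x_j=(4^{-j},0,\dots,0)$, $r_j=\kappa4^{-j}$ and $B_j=B(x_j,r_j)$. Let $\Phi(t)=t$ for $t\le1$ and $\Phi(t)=1+(t^\beta-1)/\beta$ for $t\ge1$. Define
\[
U=\sum_{j=1}^\infty U_j,\qquad U_j=j^{-\beta}\Phi(g_j),\qquad g_j(x)=\Bigl(\frac{r_j}{|x-x_j|}\Bigr)^{n-2}.
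\]
Outside the balls $B_j$, we have $U\le m-1$, where $m=1+\sum_jj^{-\beta}$. Let
\[
\Om=\{x:0<|x|<1\text{ and }U(x)<m\}.
\]
This set is open and contains the segment from $0$ to $(-1,0,\dots,0)$, without its endpoints. Since $\Phi(t)\ge t^\beta/\beta$ for $t\ge1$, its complement contains the balls $B(x_j,\rho_j)$ with $(\rho_j/r_j)^{n-2}=(\beta m)^{-1/\beta}/j$. As $\sum_j(\rho_j/r_j)^{n-2}=\infty$, the Wiener integral diverges at $0$.

The function $U_j$ is $C^1$ away from $x_j$ and harmonic outside $\overline B_j$. In $B_j\setm\{x_j\}$, we have $|\grad U_j|\ge j^{-\beta}/r_j$ and
\[
|\grad(U-U_j)|\le C\kappa^{n-2}\sum_{i\ne j}i^{-\beta}4^{-i(n-2)}\min\{4^i,4^j\}^{n-1}\le C\kappa^{n-1}\frac{j^{-\beta}}{r_j},
\]
where $C$ depends only on $n$. For small $\kappa$, it follows that $|\grad U_j|\le2|\grad U|$ there. Also, $\Delta U_j=(\beta-1)(n-2)|\grad U_j|/|x-x_j|$ in $B_j\setm\{x_j\}$. Hence
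\[
|\Delta U|\le C(\beta-1)\,b\,|\grad U|\quad\text{in }\Om,\qquad\text{where }b=\sum_j\frac{\chi_{B_j}}{|x-x_j|}.
\]
Hardy's inequality, used first at each $x_j$ and then at the origin, gives
\[
\int b^2\phi^2\,dx\le C\sum_j\int_{B_j}\Bigl(|\grad\phi|^2+\frac{\phi^2}{|x|^2}\Bigr)\,dx\le C\int|\grad\phi|^2\,dx
\]
for all test functions $\phi$. With $\eps=C(\beta-1)$ and norms taken in $L^2(G)$, we thus have $|\int\grad U\cdot\grad\phi\,dx|\le\eps\|\grad U\|\,\|\grad\phi\|$. Consequently,
\[
\|\grad U\|\le\|\grad(U+\phi)\|+\eps\|\grad\phi\|\le(1+\eps)\|\grad(U+\phi)\|+\eps\|\grad U\|.
\]
For $\beta$ close to $1$, $U$ is therefore a $Q$-quasiminimizer in $\Om$ with $Q=(1+\eps)^2/(1-\eps)^2<\La$.

It remains to find the boundary data. Define $T_j\ge1$ by $j^{-\beta}\Phi(T_j)=m$. Since $\Phi'$ is nondecreasing and $\Phi'(T_j)\le2\Phi(T_j)$, the coarea formula gives
\[
\int_{\R^n}|\grad\min\{U_j,m\}|^2\,dx=Cr_j^{n-2}\int_0^{T_j}(j^{-\beta}\Phi'(t))^2\,dt\le2Cm^2r_j^{n-2}.
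\]
So $w:=\min\{U,m\}=\min\{\sum_j\min\{U_j,m\},m\}$ belongs to $W^{1,2}\loc(\R^n)$. Take $\zeta\in C_0^\infty(B(0,1))$ with $\zeta=1$ near $0$, and let $f=w+\zeta(m-w)$. Then $f$ is continuous and $f(0)=m$. The function $f-w$ is continuous away from $0$ and vanishes outside $\Om\cup\{0\}$. Since $\{0\}$ has zero capacity, $U-f\in W^{1,2}_0(\Om)$, see~\cite[Theorem~4.5]{HKM}.

By Theorem~\ref{thm-main}, $U$ is the unique minimum point in $f+W^{1,2}_0(\Om)$ of an integral~\eqref{eq-a} with $1\le a\le\La$. But $U\le f(0)-1$ on the negative $x_1$-axis.
\end{example}

\section{Sharpness of Theorem~\ref{thm-main}}\label{sect-sharp}

We finish by showing that two features of Theorem~\ref{thm-main} cannot be removed. In both examples, $\Om=(0,1)$, $u(x)=x^\alpha$ with $1-1/p<\alpha<1$, and $Q=Q(\alpha,p)>1$ is as in~\eqref{eq-Qal}. Since the integrals~\eqref{eq-F} are continuous on $\Wp(\Om)$, a minimizer can be compared with every function having the same boundary values.

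\begin{example}
One cannot take $\La=Q$ in (c). Suppose that $u$ minimizes~\eqref{eq-a} for a Carath\'eodory function $1\le a\le Q$. For $0<t<1$, let $v_t(x)=t^{\alpha-1}x$ on $(0,t)$ and $v_t=u$ on $[t,1)$. A direct calculation shows that
\[
\int_0^t|u'|^p\,dx=Q\int_0^t|v_t'|^p\,dx.
\]
Minimality then forces $a(x,u(x))=1$ and $a(x,v_t(x))=Q$ for a.e.\ $x\in(0,t)$. Letting $t$ decrease to $x$ through rational values, we have $v_t(x)\to u(x)$. So $a(x,\cdot)$ is discontinuous for a.e.\ $x$, which is a contradiction.
\end{example}

\begin{example}
The modulus of continuity of the integrand must be allowed to depend on $x$, however large $\La$ is. Suppose that $u$ minimizes~\eqref{eq-F} and that
\[
|F(x,s,\xi)-F(x,s',\xi)|\le\omega(|s-s'|)|\xi|^p,
\]
where $\omega$ is nondecreasing and $\omega(t)\to0$ as $t\to0$. For small $\eps,r>0$, choose an interval $J\subset(r/2,r)$ with $\int_Ju'\,dx=(\eps r)^\alpha$. Let $v(0)=0$, and let $v'=0$ on $(0,\eps r)$, $v'=2u'$ on $J$ and $v'=u'$ elsewhere. Then $v=u$ on $[r,1)$ and $|v-u|\le r^\alpha$, so
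\[
\int_0^{\eps r}|u'|^p\,dx\le2^p\La\int_J|u'|^p\,dx+\omega(r^\alpha)\int_0^r|u'|^p\,dx.
\]
With $\nu=1+p(\alpha-1)$, this gives $\eps^\nu\le C\eps^\alpha+\omega(r^\alpha)$, where $C$ is independent of $\eps$ and $r$. Since $\nu<\alpha$, letting first $r\to0$ and then $\eps\to0$ leads to a contradiction.
\end{example}

\end{document}
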